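\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Polynomial Stability\\ for Block Operator Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
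We give a short proof of Paunonen's theorems on the polynomial stability of semigroups generated by triangular and full operator matrices. The proof estimates the Dyson--Phillips series directly. It uses no resolvent characterization of boundedness or of polynomial decay, and a single argument covers all the Hilbert space cases. It also shows that the finite-dimensionality assumptions in the theorems are unnecessary.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of the semigroups generated by
\[
A=\pmat{A_1&BC\\0&A_2}\qquad\mbox{and}\qquad A=\pmat{A_1&B_1C_2\\B_2C_1&A_2}.
\]
Here the off-diagonal blocks are bounded, and $A_1$ and $A_2$ generate Hilbert space semigroups that are polynomially stable with exponents $\alpha_1$ and $\alpha_2$. The main theorems of Paunonen~\cite[Thms.~7 and~10]{Pau} state that $A$ inherits polynomial stability, with exponent $\max\{\alpha_1,\alpha_2\}$, if the coupling is sufficiently smoothing and, for the full matrix, sufficiently small. The amount of smoothing required there depends on which of the coupling spaces are finite-dimensional.

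The proof in~\cite{Pau}, which is the only one we know of, works with the resolvent of $A$. The resolvent is computed from a Schur complement and the Sherman--Morrison--Woodbury formula. Its entries and their adjoints are then estimated, case by case, in order to apply Gomilko's boundedness criterion~\cite{Gom} and the theorem of Borichev and Tomilov~\cite{BT}. The related results for unstructured perturbations in~\cite{PauRob} and~\cite[Thm.~2.2]{BP} also rest on resolvent estimates, and they assume finite rank or Hilbert--Schmidt perturbations.

Our proof uses none of these four tools. We expand the semigroup in its Dyson--Phillips series and estimate the terms, which are convolutions, with Young's inequality. The next example shows the obstacle to this approach and suggests how to remove it.

\begin{example}\label{ex:diag}
Let $\alpha>0$ and $A_1\phi_k=(-k^{-\alpha}+ik)\phi_k$, where $(\phi_k)_{k\ge1}$ is an orthonormal basis. The semigroup $T_1(t)$ generated by $A_1$ is polynomially stable with $\alpha$, and $\norm{T_1(t)(-A_1)^{-\alpha}\phi_k}$ is comparable to
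\[
k^{-\alpha}e^{-tk^{-\alpha}}.
\]
The supremum over $k$ behaves like $1/t$ for large $t$, so $\norm{T_1(t)(-A_1)^{-\alpha}}$ is not integrable. For each fixed frequency $k$, however, the displayed function has integral one over $(0,\infty)$.
\end{example}

For a general semigroup we single out a frequency by convolving with a modulated exponential. Young's inequality then applies at each frequency, and Plancherel's theorem lets us integrate over the frequencies. This shows that the series converges geometrically, uniformly in time. The decay rate follows from such convergence by the semigroup law. The resulting theorems contain those of~\cite{Pau} and have no assumptions on dimensions. For triangular matrices on Banach spaces they also give a better rate.

Several ingredients come from earlier work. The factorization of the coupling through fractional powers, the treatment of exponential stability as the case $\alpha=0$, and the convolution bound in the Banach space case are from~\cite{Pau}. The moment inequality was applied to polynomial decay in~\cite{BEPS}. Transferring asymptotic properties through the Dyson--Phillips series is a known method under Miyadera--Voigt conditions, see~\cite{CP}. Distributing a window over the factors of a convolution is how convolution inequalities are proved in modulation spaces~\cite{CG}, and Besov spaces are used for endpoint decay estimates in~\cite{DRV}. Finally, pairing a resolvent with an adjoint resolvent and applying Plancherel's theorem is familiar from the proof of the Gearhart--Pr\"uss theorem~\cite[Thm.~V.1.11]{EN}.

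Section~\ref{sec:background} lists the standard facts we use and proves the lemma that gives the decay rate. The theorems are stated in Section~\ref{sec:results}. Sections~\ref{sec:tri} and~\ref{sec:full} treat triangular and full matrices, and Section~\ref{sec:conclusions} concludes the paper.

\section{Background on Polynomial Stability and Perturbations}
\label{sec:background}

All spaces are complex. We write $\Dom(A)$, $\ran(A)$, $\sigma(A)$ and $\rho(A)$ for the domain, range, spectrum and resolvent set of $A$, and $R(\lambda,A)=(\lambda-A)^{-1}$. The notation $f\lesssim g$ means $f\le cg$ with $c$ independent of $t$, $\lambda$ and $n$.

Semigroups are extended by zero to $t<0$. Convolutions are taken over $\R$ in the strong sense, and for an operator-valued function $F$ we denote by $\norm{F}_p$ the $L^p(\R)$-norm of $t\mapsto\norm{F(t)}$.

\begin{definition}
A strongly continuous semigroup $T(t)$ with generator $A$ is \emph{polynomially stable with} $\alpha>0$ if it is uniformly bounded, $i\R\subset\rho(A)$, and $\norm{T(t)A^{-1}}\lesssim t^{-1/\alpha}$ for $t>0$. Polynomial stability with $\alpha=0$ means exponential stability. We use the convention $r/0=\infty$ for every $r\ge0$.
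\end{definition}

Let $T(t)$ be such a semigroup on a Banach space $X$. If $\alpha>0$ and $m\ge1$ is an integer, then
\begin{equation}\label{eq:power}
\norm{T(t)A^{-m}}\le\norm{T(t/m)A^{-1}}^m\lesssim t^{-m/\alpha}.
\end{equation}
The fractional powers of $-A$ commute with the semigroup and with the resolvent, and the negative powers are bounded. The \emph{moment inequality}~\cite[Thm.~II.5.34]{EN} says that for real $a<b$ and $0\le\theta\le1$ there is a constant $c$ such that
\begin{equation}\label{eq:moment}
\norm{(-A)^{(1-\theta)a+\theta b}x}\le c\,\norm{(-A)^ax}^{1-\theta}\norm{(-A)^bx}^{\theta},\qquad x\in\Dom((-A)^b).
\end{equation}
If $X$ is a Hilbert space and $\norm{T(t)}\le M$, then Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\R\norm{R(1+i\eta,A)x}^2\,d\eta=2\pi\int_0^\infty e^{-2t}\norm{T(t)x}^2\,dt\le\pi M^2\norm{x}^2 .
\end{equation}
Passing to the adjoint semigroup gives the same bound for $R(1+i\eta,A)^\ast x$.

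We also need the \emph{Dyson--Phillips series}~\cite[Thm.~III.1.10]{EN}. If $A_0$ generates a semigroup $S_0(t)$ and $P$ is bounded, then $A_0+P$ generates the semigroup
\begin{equation}\label{eq:dyson}
T(t)=\sum_{n=0}^\infty S_n(t),\qquad S_n=S_0\ast PS_{n-1}\quad(n\ge1),
\end{equation}
and the series converges in operator norm. The following lemma reduces polynomial stability to uniform bounds on its terms.

\begin{lemma}\label{lem:rate}
Let $S_0(t)$ be polynomially stable with $\alpha>0$ on a Banach space. If $\norm{S_n(t)}\lesssim2^{-n}$ for $n\ge0$ and $t\ge0$, then the semigroup $T(t)$ generated by $A=A_0+P$ is polynomially stable with $\alpha$.
\end{lemma}

\begin{proof}
Clearly $T(t)$ is uniformly bounded. Put $Q=A_0^{-1}$. For $z\in\C$ the operator $A_0+zP$ generates $U_z(t)=\sum_nz^nS_n(t)$. The semigroup law and the fact that $U_z(t)$ commutes with its generator give
\[
U_z(2t)=U_z(t)^2,\qquad (I+zQP)U_z(t)Q=QU_z(t)(I+zPQ).
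\]
Comparing the coefficients of $z^n$, we obtain
\[
S_n(2t)=\sum_{j=0}^nS_j(t)S_{n-j}(t),\qquad S_n(t)Q=Q\tilde S_n(t),
\]
where $\tilde S_n=S_n+(S_{n-1}P-PS_{n-1})Q$ and $S_{-1}=0$. In particular $\norm{\tilde S_n(t)}\lesssim2^{-n}$. In each term of $S_n(2t)Q$ we place $Q$ after the factor with the smaller index:
\[
S_n(2t)Q=\sum_{j\le n/2}S_j(t)Q\,\tilde S_{n-j}(t)+\sum_{j<n/2}S_{n-j}(t)\,S_j(t)Q.
\]
Hence there is a constant $c$ such that the numbers $a_n=\sup_{t>0}t^{1/\alpha}\norm{S_n(t)Q}$ satisfy
\[
a_n\le c\,2^{-n/2}(a_0+\dots+a_{n-1}),\qquad n\ge1.
\]
Since $a_0<\infty$, induction on the partial sums gives $\sum_na_n\le a_0\prod_{n\ge1}(1+c\,2^{-n/2})<\infty$. Therefore $\norm{T(t)Q}\lesssim t^{-1/\alpha}$.

Suppose that $i\omega\in\sigma(A)$ for some $\omega\in\R$. Since $T(t)$ is bounded, $i\omega$ is a boundary point of $\sigma(A)$, so there are unit vectors $x_j\in\Dom(A)$ with $(A-i\omega)x_j\to0$. The sequence $(A_0x_j)$ is then bounded, and $T(t)x_j-e^{i\omega t}x_j\to0$ for each $t\ge0$. Thus $1\le\norm{T(t)Q}\sup_j\norm{A_0x_j}$, which is false for large $t$. Hence $i\R\subset\rho(A)$, and $T(t)A^{-1}=T(t)Q(I-PA^{-1})$ decays at the required rate.
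\end{proof}

\section{Stability Theorems for Operator Matrices}
\label{sec:results}

From now on $A_k$, $k=1,2$, generates a semigroup $T_k(t)$ on $X_k$ that is polynomially stable with $\alpha_k\ge0$, and
\[
\alpha=\max\{\alpha_1,\alpha_2\}>0 .
\]
The operator $A_0=\diag(A_1,A_2)$ then generates a semigroup on $X_1\times X_2$ that is polynomially stable with $\alpha$. The matrices $A$ below have domain $\Dom(A_0)$, and $S_n$ denotes the terms in~\eqref{eq:dyson} for $P=A-A_0$. The coupling spaces $Y$, $Y_1$ and $Y_2$ are arbitrary Banach spaces.

We start with the triangular matrix
\begin{equation}\label{eq:tri}
A=\pmat{A_1&BC\\0&A_2},
\end{equation}
where $B\in\Lin(Y,X_1)$ and $C\in\Lin(X_2,Y)$ satisfy $\ran(B)\subset\Dom((-A_1)^\beta)$ and $\ran(C^\ast)\subset\Dom((-A_2^\ast)^\gamma)$ with $\beta,\gamma\ge0$.

\begin{theorem}\label{thm:tri}
For Hilbert spaces $X_1$ and $X_2$, the condition $\beta/\alpha_1+\gamma/\alpha_2\ge1$ implies that the semigroup generated by~\eqref{eq:tri} is polynomially stable with $\alpha$.
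\end{theorem}

\begin{theorem}\label{thm:banach}
For Banach spaces $X_1$ and $X_2$, the same conclusion holds whenever $\beta/\alpha_1+\gamma/\alpha_2>1$.
\end{theorem}

Theorem~\ref{thm:tri} contains~\cite[Thm.~7]{Pau}, which allows equality only if $\dim Y<\infty$. Theorem~\ref{thm:banach} improves the rate $(\ln t/t)^{1/(\alpha_1+\alpha_2)}$ in~\cite[Thm.~8]{Pau}, and the strong stability asserted there follows from the density of $\Dom(A)$. If one of the $\alpha_k$ is zero, we may take $\beta=\gamma=0$, and this gives~\cite[Thm.~9]{Pau}.

The main theorem concerns the full matrix
\begin{equation}\label{eq:full}
A=\pmat{A_1&B_1C_2\\B_2C_1&A_2},
\end{equation}
where $B_k\in\Lin(Y_k,X_k)$ and $C_k\in\Lin(X_k,Y_{3-k})$ satisfy
\begin{equation}\label{eq:ranges}
\ran(B_k)\subset\Dom((-A_k)^{\beta_k}),\qquad\ran(C_k^\ast)\subset\Dom((-A_k^\ast)^{\gamma_k}),\qquad k=1,2.
\end{equation}

\begin{theorem}\label{thm:full}
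Let $X_1$ and $X_2$ be Hilbert spaces, and let $\beta_1,\beta_2,\gamma_1,\gamma_2\ge0$ satisfy
\begin{equation}\label{eq:exponents}
\beta_k/\alpha_k+\gamma_l/\alpha_l\ge1\qquad\mbox{for all }k,l\in\{1,2\}.
\end{equation}
Then there is $\delta>0$, depending only on $A_1$, $A_2$ and the exponents, such that the semigroup generated by~\eqref{eq:full} is polynomially stable with $\alpha$ whenever~\eqref{eq:ranges} holds and
\begin{equation}\label{eq:small}
\prod_{k=1}^2\norm{(-A_k)^{\beta_k}B_k}\,\norm{(-A_k^\ast)^{\gamma_k}C_k^\ast}<\delta .
\end{equation}
\end{theorem}

In~\cite[Thm.~10]{Pau} this conclusion is stated under any one of the hypotheses
\begin{itemize}
\item[(i)] $\beta_k,\gamma_k\ge\alpha_k$ for $k=1,2$;
\item[(ii)] $\beta_1+\gamma_1\ge\alpha_1$ and $\beta_2,\gamma_2\ge\alpha_2$, with $\dim Y_1<\infty$;
\item[(iii)] $\beta_2+\gamma_2\ge\alpha_2$ and $\beta_1,\gamma_1\ge\alpha_1$, with $\dim Y_2<\infty$;
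\item[(iv)] condition~\eqref{eq:exponents}, with $\dim Y_1<\infty$ and $\dim Y_2<\infty$.
\end{itemize}
Each of them implies~\eqref{eq:exponents}. For $\alpha_1=\beta_1=\gamma_1=0$, condition~\eqref{eq:exponents} reduces to $\beta_2+\gamma_2\ge\alpha_2$. Theorem~\ref{thm:full} therefore also contains~\cite[Thm.~11]{Pau} and, by symmetry,~\cite[Cor.~13]{Pau}.

\begin{remark}
In cases (ii) and (iii) the argument in~\cite{Pau} appears to need an additional step. The proof of~\cite[Lem.~18]{Pau} applies a finite rank estimate to $C_k^\ast$ when $\dim Y_k<\infty$, although $C_k$ maps into $Y_{3-k}$. The proof below covers both cases as stated.
\end{remark}

The range conditions enter the proofs only through a factorization. By~\eqref{eq:ranges} and the closed graph theorem, $\tilde B_k=(-A_k)^{\beta_k}B_k$ and $(-A_k^\ast)^{\gamma_k}C_k^\ast$ are bounded. The identity $\iprod{C_k(-A_k)^{\gamma_k}x}{y}=\iprod{x}{(-A_k^\ast)^{\gamma_k}C_k^\ast y}$ shows that $C_k(-A_k)^{\gamma_k}$ has a bounded extension $\tilde C_k$ with $\norm{\tilde C_k}\le\norm{(-A_k^\ast)^{\gamma_k}C_k^\ast}$. Thus for $l=3-k$ we have
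\begin{equation}\label{eq:factor}
B_kC_l=(-A_k)^{-\beta_k}K_k(-A_l)^{-\gamma_l},\qquad K_k=\tilde B_k\tilde C_l\in\Lin(X_l,X_k),
\end{equation}
and~\eqref{eq:small} implies $\norm{K_1}\norm{K_2}<\delta$. In the same way the block in~\eqref{eq:tri} can be written as $BC=(-A_1)^{-\beta}K(-A_2)^{-\gamma}$ with $K$ bounded, also on Banach spaces.

\section{Triangular Operator Matrices}
\label{sec:tri}

The Hilbert space result is a special case of Theorem~\ref{thm:full}, whose proof does not use this section.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
In Theorem~\ref{thm:full} take $B_1=B$, $C_2=C$, $\beta_1=\beta$ and $\gamma_2=\gamma$, together with $B_2=0$, $C_1=0$, $\beta_2=\alpha_2$ and $\gamma_1=\alpha_1$. Then~\eqref{eq:exponents} holds and the product in~\eqref{eq:small} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Here $S_n=0$ for $n\ge2$, and the only nonzero entry of $S_1$ is $T_1\ast BCT_2$. By Lemma~\ref{lem:rate} it suffices to show that this function is bounded. This is clear if one of the semigroups is exponentially stable. Otherwise fix $r\ge0$ and an integer $m>r$. Applying~\eqref{eq:moment} to $T_k(t)x$ with $a=-m$ and $b=0$, and using~\eqref{eq:power}, we get $\norm{T_k(t)(-A_k)^{-r}}\lesssim(1+t)^{-r/\alpha_k}$. The factorization of $BC$ now gives
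\begin{align*}
\norm{(T_1\ast BCT_2)(t)}&\lesssim\int_0^t(1+t-s)^{-\beta/\alpha_1}(1+s)^{-\gamma/\alpha_2}\,ds\\
&\le2\int_0^\infty(1+s)^{-\beta/\alpha_1-\gamma/\alpha_2}\,ds<\infty,
\end{align*}
where we bounded both $s$ and $t-s$ from below by $\min\{s,t-s\}$.
\end{proof}

\section{Full Operator Matrices}
\label{sec:full}

Fix an integer $m>\alpha$ and a common bound $M\ge1$ for $\norm{T_1(t)}$ and $\norm{T_2(t)}$. In this section $\lambda=1+i\eta$ with $\eta\in\R$, and we write $R_k=R(\lambda,A_k)$, so that $\norm{R_k}\le M$. Define $w(t)=e^{\lambda t}$ for $t<0$ and $w(t)=0$ for $t\ge0$. The convolution powers of $w$ vanish for $t\ge0$, and
\begin{equation}\label{eq:window}
w^{\ast(j+1)}(t)=\frac{\abs{t}^j}{j!}\,e^{\lambda t},\qquad t<0,\quad j\ge0 .
\end{equation}
The next lemma is the general form of the observation in Example~\ref{ex:diag}.

\begin{lemma}\label{lem:local}
Let $k\in\{1,2\}$, $1\le p\le\infty$, $r\ge\alpha_k/p$ and $F(t)=T_k(t)(-A_k)^{-r}$. Then
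\[
w^{\ast(m+1)}\ast F=R_kE=ER_k
\]
for a function $E$, depending on $\lambda$, such that $\norm{E}_p\lesssim1$.
\end{lemma}

\begin{proof}
The integral $(w\ast T_k)(t)=\int_0^\infty e^{-\lambda s}T_k(t+s)\,ds$ equals $T_k(t)R_k$ for $t\ge0$ and $e^{\lambda t}R_k$ for $t<0$. Thus $w\ast T_k=T_kR_k+wR_k$. Iterating this identity gives the stated formula with
\[
E=\Bigl(T_kR_k^m+\sum_{j=0}^mw^{\ast(j+1)}R_k^{m-j}\Bigr)(-A_k)^{-r}.
\]
By~\eqref{eq:window} the sum is bounded in $L^p$ uniformly in $\lambda$. If $\alpha_k=0$, so is $T_kR_k^m$. It remains to estimate $T_kR_k^m(-A_k)^{-r}$ for $\alpha_k>0$. Since negative powers of $-A_k$ are bounded, we may assume $r=\alpha_k/p$, and then $0\le r<m$.

The identities $A_kR_k=\lambda R_k-I$ and $A_k^{-1}R_k=\lambda^{-1}(R_k+A_k^{-1})$ give $\norm{A_k^{\pm m}R_k^m}\lesssim\abs{\lambda}^{\pm m}$. By~\eqref{eq:moment},
\[
\norm{(-A_k)^sR_k^m}\lesssim\abs{\lambda}^s\qquad\mbox{for each fixed }s\in[-m,m].
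\]
We use this once with $s=-r$, and once with $s=m-r$ together with~\eqref{eq:power}. For $t>0$ and $\tau=\abs{\lambda}^{\alpha_k}$ we obtain
\[
\norm{T_k(t)R_k^m(-A_k)^{-r}}\lesssim\min\bigl\{\abs{\lambda}^{-r},\,t^{-m/\alpha_k}\abs{\lambda}^{m-r}\bigr\}=\tau^{-1/p}\min\bigl\{1,(t/\tau)^{-m/\alpha_k}\bigr\}.
\]
The $L^p(0,\infty)$-norm of the right-hand side is independent of $\tau$, and it is finite because $m>\alpha_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We verify the hypothesis of Lemma~\ref{lem:rate}. Let $n\ge1$. The matrix $S_n$ is diagonal or antidiagonal. By~\eqref{eq:factor}, each of its two entries has the form
\begin{equation}\label{eq:chain}
V=F_0\ast K_{k_0}F_1\ast\dots\ast K_{k_{n-1}}F_n,\qquad F_j(t)=T_{k_j}(t)(-A_{k_j})^{-r_j},
\end{equation}
where the indices $k_0,\dots,k_n$ alternate between $1$ and $2$, and
\[
r_0=\beta_{k_0},\qquad r_j=\beta_{k_j}+\gamma_{k_j}\quad(0<j<n),\qquad r_n=\gamma_{k_n}.
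\]
Put $\kappa=\norm{K_{k_0}}\cdots\norm{K_{k_{n-1}}}$, and define $p_0,\dots,p_n\in[1,\infty]$ by
\[
1/p_0=\min\{1,\beta_{k_0}/\alpha_{k_0}\},\qquad p_j=1\quad(0<j<n),\qquad1/p_n=1-1/p_0 .
\]
Condition~\eqref{eq:exponents} gives $r_j\ge\alpha_{k_j}/p_j$ for every $j$. Let $E_j$ be the function that Lemma~\ref{lem:local} associates with $F_j$. Only finitely many triples $(k_j,r_j,p_j)$ occur as $n$ and $j$ vary. Hence $\norm{E_j}_{p_j}\le c$ for a constant $c\ge1$ that depends only on $A_1$, $A_2$ and the exponents.

We now convolve each of the $n+1$ factors in~\eqref{eq:chain} with the scalar function $w^{\ast(m+1)}$. With $N=(m+1)(n+1)-1$ this gives
\begin{equation}\label{eq:sandwich}
w^{\ast(N+1)}\ast V=R_{k_0}WR_{k_n},
\end{equation}
where $W$ is obtained from~\eqref{eq:chain} by replacing $F_0$ with $E_0$, $F_n$ with $E_n$, and every other $F_j$ with $E_jR_{k_j}$. The integrals may be rearranged because they converge absolutely: the $F_j$ are bounded and vanish for $t<0$, and $w$ decays exponentially. Since $p_0$ and $p_n$ are conjugate and the other $p_j$ equal one, the inequalities of Young and H\"older yield
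\begin{equation}\label{eq:young}
\norm{W(u)}\le c^{n+1}M^{n-1}\kappa\qquad\mbox{for all }u\in\R\mbox{ and }\eta\in\R .
\end{equation}

To recover $V$, fix $t\ge0$ and unit vectors $x\in X_{k_n}$ and $y\in X_{k_0}$. Define
\[
g(s)=\frac{s^N}{N!}\,e^{-s}\iprod{V(t-N+s)x}{y}\quad(s\ge0),\qquad g(s)=0\quad(s<0).
\]
This function is continuous and integrable, because $V$ is strongly continuous on $\R$ and polynomially bounded. By~\eqref{eq:window} and~\eqref{eq:sandwich} its Fourier transform is
\[
\hat g(\eta)=\int_\R e^{-i\eta s}g(s)\,ds=\iprod{(w^{\ast(N+1)}\ast V)(t-N)x}{y}=\iprod{W(t-N)R_{k_n}x}{R_{k_0}^\ast y}.
\]
The bound~\eqref{eq:young}, the Cauchy--Schwarz inequality and~\eqref{eq:planch} give $\norm{\hat g}_1\le\pi(cM)^{n+1}\kappa$. Since $N^N\ge N!$, Fourier inversion at $s=N$ shows that
\[
\abs{\iprod{V(t)x}{y}}\le e^N\abs{g(N)}\le\frac{e^N}{2\pi}\norm{\hat g}_1\le L^{n+1}\kappa,\qquad\mbox{where }L=e^{m+1}cM.
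\]
Consequently
\begin{equation}\label{eq:final}
\norm{V(t)}\le L^{n+1}\norm{K_{k_0}}\cdots\norm{K_{k_{n-1}}},\qquad t\ge0.
\end{equation}

Choose $\delta=(2L)^{-2}$. If~\eqref{eq:small} holds, then $\norm{K_1}\norm{K_2}<\delta$. As the indices alternate, we get
\[
\norm{S_n(t)}\le\max\{1,\norm{K_1},\norm{K_2}\}\,L^{n+1}\delta^{\lfloor n/2\rfloor}\lesssim2^{-n}.
\]
Lemma~\ref{lem:rate} completes the proof.
\end{proof}

\begin{remark}\label{rem:single}
The proof of~\eqref{eq:final} does not use that the indices alternate. With all indices equal to $1$, it applies to the Dyson--Phillips terms of $A_1+(-A_1)^{-\beta}K(-A_1)^{-\gamma}$, where $K\in\Lin(X_1)$, $\beta,\gamma\ge0$ and $\beta+\gamma\ge\alpha_1>0$. By Lemma~\ref{lem:rate}, this operator generates a polynomially stable semigroup with exponent $\alpha_1$ whenever $\norm{K}\le1/(2L)$. The Hilbert--Schmidt assumption in~\cite[Thm.~2.2]{BP} can therefore be dropped, at the price of a possibly smaller bound on the perturbation.
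\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have derived the stability theorems of~\cite{Pau} from two lemmas. Lemma~\ref{lem:local} turns the condition on the exponents into the condition for Young's inequality, and Lemma~\ref{lem:rate} turns the resulting uniform bounds into a decay rate. Both lemmas hold on Banach spaces, and the Hilbert space structure is needed only for~\eqref{eq:planch}. The coupling enters the estimate~\eqref{eq:final} only through $\norm{K_1}$ and $\norm{K_2}$, which is why its rank plays no role.

\end{document}
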